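\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonperturbative bounds on Bogoliubov frequencies and line widths\\
of a classical Bose field up to the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact inequalities for the equilibrium spectra of a classical Bose
field on a three--dimensional grid in the thermodynamic limit. The dynamics is
that of the Gross--Pitaevskii equation, and no ergodic or kinetic hypothesis is
made. In the condensed phase, at any coupling and temperature and for almost
every chemical potential, the mean frequency of a mode lies between two explicit
multiples of the Popov frequency, taken with the coupling $g$ replaced by
$\partial\mu/\partial n$. The spectrum is therefore linear at small momenta, and
the line width is at most linear. At weak coupling we prove the Popov formula
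itself and the two--gas formula for the chemical potential, at every condensate
fraction. At the critical point we prove that, on infinitely many length scales
$\ell$, the line width of the order parameter times the conductivity is at least
of order $1/\ell$. This is a rigorous one--sided form of dynamic scaling.
\end{abstract}

\maketitle

\section{Introduction}

Collective excitations have been among the main probes of atomic condensates
since the first experiments \cite{BEC}. Their frequencies at finite temperature
are usually estimated from the Popov formula, which is the Bogoliubov formula
with the total density $n$ replaced by the condensate density $n_0$. Their
damping is attributed to Landau processes \cite{Landau}. Both estimates are
perturbative, and neither is expected to be controlled near the transition.

The classical fields approximation \cite{classf} avoids perturbation theory by
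describing all highly occupied modes with a single Gross--Pitaevskii equation.
Brewczyk, Borowski, Gajda and Rz\c{a}\.zewski \cite{BBGR} solved this equation
numerically in a periodic box. They saw that each mode oscillates with two
groups of frequencies placed symmetrically about the chemical potential $\mu$.
The centers of the groups followed the Popov formula up to the vicinity of the
critical temperature, and the widths of the phonon lines were linear in momentum.
They also conjectured that $\mu$ approaches the two--gas value $g(2n-n_0)$ as
$g\to0$. Later simulations confirmed that the classical field contains
correlations absent from mean field theories \cite{Wright}.

The analytical results are of three kinds. First, there are weak coupling
results. Frequency shifts and damping rates have been computed carefully at the
lowest order of perturbation theory \cite{DP}, and the Popov approximation has
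been proved for the Gibbs state of the quantum gas in the mean field limit
\cite{DNN}. Second, sum rules give nonperturbative bounds on excitation
energies. These are mostly upper bounds and mostly concern the ground state
\cite{Wagner,Stringari}. Third, there is the theory of critical dynamics. Scaling
arguments and the renormalization of stochastic models predict that the dynamic
exponents of the order parameter and of the density obey $z+z_n=3$
\cite{scaling,DDP}, a relation supported by simulations \cite{Krech}. The
rigorous results on dynamic exponents known to us are lower bounds for
relaxational dynamics \cite{Halperin}.

In this paper we bound the spectra of the deterministic equation from both sides
in the condensed phase, and from below at the critical point. The main tool is an
uncertainty relation for mean absolute frequencies. It is a classical, finite
temperature counterpart of the inequality of Pitaevskii and Stringari \cite{PS},
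and we combine it with reflection positivity \cite{FSS,FILS}.

The paper is organized as follows. Section \ref{class} defines the model and
collects the tools. Section \ref{exact} gives the bounds
(\ref{chem})--(\ref{width}) on the chemical potential and on the center and
width of the lines, at arbitrary coupling. Section \ref{weak} proves the two--gas
and Popov formulas at weak coupling, Eqs. (\ref{twogas}) and (\ref{popov}).
Section \ref{crit} proves the critical inequality (\ref{main}), from which
$z+z_n\le3$ follows if the compressibility is finite. Section \ref{concl}
summarizes the results and their limits.

\section{Classical fields approximation}
\label{class}

We set $\hbar$, $k_B$, twice the atomic mass and the grid spacing equal to one.
On a periodic cubic grid of even side $L$ let
\begin{equation}
K=\sum_{\langle xx'\rangle}|\psi_x-\psi_{x'}|^2
+\sum_x\Big(\frac g2|\psi_x|^4-\mu|\psi_x|^2-2h\,{\rm Re}\,\psi_x\Big),
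\qquad g>0 .
\end{equation}
The field $h\ge0$ only serves to select a phase. The equation of motion is
\begin{equation}
i\dot\psi_x=-\Delta\psi_x+F_x,\qquad F_x=(g|\psi_x|^2-\mu)\psi_x-h ,
\label{GP}
\end{equation}
so all frequencies are measured from $\mu$. The symbol of $-\Delta$ is
$e_p=2\sum_i(1-\cos p_i)\simeq p^2$. Initial data are drawn from the invariant
distribution $e^{-K/T}/Z$. Our setting differs from that of Ref. \cite{BBGR} in
two respects: the Laplacian is a finite difference, and the ensemble is grand
canonical. We write $\rho_x=|\psi_x|^2$, $(f,f')=\sum_xf_x^*f'_x$ and
$\int_p=\int d^3p/(2\pi)^3$ for the integral over the Brillouin zone.

The chessboard estimate \cite{FILS} states that for nonnegative functions $W_x$,
\[
\int e^{-(\psi,-\Delta\psi)/T}\prod_xW_x(\psi_x)\,d\psi\le
\prod_x\Big[\int e^{-(\psi,-\Delta\psi)/T}\prod_{x'}W_x(\psi_{x'})\,d\psi
\Big]^{1/L^3}.
\]
Take for $W_x$ the single site weight with chemical potential $\mu+s_x$,
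evaluated at $\psi_x+f_x$, where $s$ is real and $f$ is complex. On the right
hand side the shift is uniform and can be removed. With the pressure
$P=TL^{-3}\ln Z$ we get
\begin{equation}
\Big\langle\exp\frac{2\,{\rm Re}(-\Delta f,\psi)+(s,\rho)}{T}\Big\rangle
\le\exp\frac{(f,-\Delta f)+\sum_x[P(\mu+s_x)-P(\mu)]}{T}.
\label{chess}
\end{equation}
For $s=0$ this is the Gaussian domination of Ref. \cite{FSS}.

The limiting pressure is convex in $\mu$ and $h$. Equation (\ref{chess}) with $s$
supported at one site bounds all moments of $\psi_x$, and hence of $\dot\psi_x$,
uniformly in $L$ and $h\le1$. The laws of the trajectories therefore have
convergent subsequences, along which the moments converge too. In Sections
\ref{exact} and \ref{weak} we let $L\to\infty$ and then $h\downarrow0$ through
points where $P$ is differentiable in $h$. In Section \ref{crit} we put $h=0$
from the start. Every limit is a stationary and homogeneous random solution of
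(\ref{GP}) with $h=0$. It has cubic symmetry and obeys (\ref{chess}) for finitely
supported $f$ and $s$. Our results hold for every such limit.

In the state selected by $h$ we write
\[
\psi=m+\varphi,\quad\varphi=u+iv,\quad m=\langle\psi_x\rangle\ge0,
\quad n_0=m^2,\quad n=\langle\rho_x\rangle ,
\]
and call $v$ the phase quadrature. For a finitely supported $j$, apply
(\ref{chess}) in the box with $s=0$ and with $-\Delta f$ equal to $j$ minus its
spatial mean. The pressure depends on a complex $h$ only through $|h|$. At a
point of differentiability the spatial mean of $\psi$ therefore converges in
probability to its expectation. Passing to the limit gives
\begin{equation}
\big\langle e^{2{\rm Re}(j,\varphi)/T}\big\rangle\le
\exp\Big(\frac1T\int_p\frac{|\hat j(p)|^2}{e_p}\Big),
\label{gauss}
\end{equation}
which extends to summable $j$. In particular $n-n_0\le n_c\equiv T\int_pe_p^{-1}$,
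and $\langle|\varphi_x|^k\rangle\le C_kT^{k/2}$.

The spectrum $\nu^A_p(d\omega)$ of a local field $A$ is defined by
\[
\langle A_0^*(0)A_x(t)\rangle-|\langle A\rangle|^2
=\int_p\int e^{ipx-i\omega t}\,\nu_p^A(d\omega).
\]
Statements about single modes hold for almost every $p$, and a part of the
measure that is singular in $p$ plays no role in them. We denote by $(A,B)_p$ the
Fourier transform of the equal time covariance, and put
\[
\|A\|_p^2=\int\nu_p^A(d\omega),\qquad
M_p(A)=\int|\omega|\,\nu_p^A(d\omega),\qquad
\omega_p^A=M_p(A)/\|A\|_p^2 .
\]
For a real field, inversion symmetry makes $\nu_p^A$ even in $\omega$. Then
$\omega_p^A$ is the center of gravity of the upper group of frequencies. The same
symmetry shows that the even part of $\nu_p^\psi$ is $\nu_p^u+\nu_p^v$. From
(\ref{gauss}),
\begin{equation}
\|u\|_p^2\le T/(2e_p),\qquad\|v\|_p^2\le T/(2e_p).
\label{IR}
\end{equation}

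Finally, $\dot A=\{A,K\}$ with
$\{A,B\}=\frac12\sum_x(\partial_{u_x}A\,\partial_{v_x}B-
\partial_{v_x}A\,\partial_{u_x}B)$. Integration by parts gives the classical
Kubo--Martin--Schwinger identity
\begin{equation}
\langle A\dot B\rangle=T\langle\{B,A\}\rangle .
\label{KMS}
\end{equation}
It survives the limit for smooth local observables with polynomially bounded
derivatives. Up to a phase factor, $(A,\dot B)_p$ is the first frequency moment
of the cross spectrum of $A$ and $B$. The matrix of spectra is nonnegative, so the
Schwarz inequality with weight $|\omega|$ yields the uncertainty relation
\begin{equation}
|(A,\dot B)_p|^2\le M_p(A)\,M_p(B).
\label{unc}
\end{equation}

\section{Excitation spectrum: exact bounds}
\label{exact}

In this section $g$ and $T$ are arbitrary. Equation (\ref{KMS}) gives the sum
rules
\begin{align}
(v,\dot u)_p&=T/2, & (v,\dot\rho)_p&=Tm,\nonumber\\
\|\dot u\|_p^2&=\tfrac T2(e_p+a_\perp), &
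\|\dot v\|_p^2&=\tfrac T2(e_p+a_\parallel),\label{sum}\\
(\dot u,\dot\rho)_p&=Tm\,e_p, & \|\dot\rho\|_p^2&=2Tn_1e_p .\nonumber
\end{align}
Here $n_1={\rm Re}\langle\psi_x^*\psi_{x'}\rangle\le n$ for neighboring sites, and
\[
a_\perp=g\langle\rho+2v^2\rangle-\mu,\qquad
a_\parallel=g\langle\rho+2(m+u)^2\rangle-\mu .
\]
The second line of (\ref{sum}) follows from $\dot u=-\Delta v+{\rm Im}F$ and
$\dot v=\Delta u-{\rm Re}F$. The third line follows from
$\{\rho_x,\psi_{x'}\}=i\delta_{xx'}\psi_x$, from
$\dot\rho_x=-2\sum_{x'\sim x}{\rm Im}\,\psi_x^*\psi_{x'}$, and from
$\langle F\rangle=0$, which is a consequence of stationarity.

Letting $p\to0$ in (\ref{sum}) shows that $a_\perp,a_\parallel\ge0$. Since
$a_\perp+a_\parallel=2(2gn-\mu)$, we have
\begin{equation}
n_0\ge n-n_c\ge\frac{\mu}{2g}-n_c ,
\label{cond}
\end{equation}
so a condensate is certainly present for $\mu>2gn_c$.

We now take any $\mu$ at which $n_0>0$ and at which the pressure has a second
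order expansion,
\[
P(\mu+s)=P(\mu)+ns+\tfrac12P''s^2+o(s^2).
\]
By convexity the expansion exists for almost every $\mu$. The coefficient $P''$
is strictly positive, because (\ref{chess}) bounds the variance of $\rho_x$ by
$TP''$, while $(v,\dot\rho)_p\ne0$. We define
\begin{equation}
g_*=\frac1{P''}=\frac{\partial\mu}{\partial n},\qquad
E_p=e_p+2g_*n_0,\qquad\epsilon^*_p=\sqrt{e_pE_p}\, ,
\end{equation}
so that $\epsilon_p^*$ is the Popov frequency with $g$ replaced by $g_*$. We also
introduce two dimensionless thermodynamic quantities,
\begin{equation}
\alpha=\frac{2gn-\mu}{g_*n_0},\qquad\beta=\frac n{n_0}+\frac{\alpha-1}4 .
\end{equation}

The key step is the choice of the partner of $v$ in (\ref{unc}). We take the
amplitude field
\[
w=-\Delta u+g_*m\rho .
\]
For a real $f$, substitute $\tau f/2$ for $f$ and $\tau g_*mf$ for $s$ in
(\ref{chess}), and expand the logarithms of both sides in $\tau$. The first order
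terms agree. The second order terms bound the variance of $(f,w)$ by
$\frac T2(f,(-\Delta+2g_*n_0)f)$. Together with the first line of (\ref{sum})
this gives
\begin{equation}
\|w\|_p^2\le\tfrac T2E_p,\qquad(v,\dot w)_p=\tfrac T2E_p .
\label{w}
\end{equation}
We insert (\ref{w}) and (\ref{IR}) into (\ref{unc}) and obtain
\begin{equation}
\sqrt{\omega_p^v\,\omega_p^w}\ \ge\ \epsilon_p^* .
\label{geom}
\end{equation}
The Popov formula with the coupling $g_*$ is thus an exact lower bound on the
geometric mean of the phase and amplitude frequencies.

To separate the two factors we need second moments. By stationarity and the
Schwarz inequality, $|(v,\dot w)_p|\le\|\dot v\|_p\|w\|_p$. With (\ref{sum}) and
(\ref{w}) this reads $a_\parallel\ge2g_*n_0$. Since
$a_\perp+a_\parallel=2\alpha g_*n_0$, it follows that
\[
\alpha\ge1,\qquad a_\parallel\le2\alpha g_*n_0,\qquad
a_\perp\le2(\alpha-1)g_*n_0 .
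\]
The sum rules also give
\[
\|\dot w\|_p^2=\tfrac T2\,e_p\big[E_p^2+e_pa_\perp+4g_*^2n_0(n_1-n_0)\big].
\]
Using $E_p^2\ge8e_pg_*n_0$ and $E_p^2\ge4g_*^2n_0^2$ we find
\begin{equation}
\|\dot v\|_p^2\le\tfrac T2\,\alpha E_p,\qquad
\|\dot w\|_p^2\le\tfrac T2\,\beta e_pE_p^2 .
\label{second}
\end{equation}
Now $(v,\dot w)_p\le\|v\|_p\|\dot w\|_p$ bounds $\|v\|_p$ from below. Likewise
(\ref{unc}) and $M_p(w)\le\|w\|_p\|\dot w\|_p$ bound $M_p(v)$ from below:
\begin{equation}
\|v\|_p^2\ge\frac T{2\beta e_p},\qquad
M_p(v)\ge\frac{TE_p}{2\sqrt\beta\,\epsilon_p^*}.
\label{lower}
\end{equation}
By (\ref{second}) and (\ref{lower}) the mean square frequency of $v$ is at most
$\alpha\beta\,\epsilon_p^{*2}$. By (\ref{IR}) and (\ref{lower}) its mean absolute
frequency is at least $\epsilon_p^*/\sqrt\beta$. Recalling that $\alpha\ge1$, we
arrive at the results of this section:
\begin{gather}
\mu\le2gn-n_0\,\frac{\partial\mu}{\partial n},\label{chem}\\
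\frac{\epsilon_p^*}{\sqrt\beta}\le\omega_p^v\le
\sqrt{\alpha\beta}\;\epsilon_p^*,\label{center}\\
\frac1{\|v\|_p^2}\int(|\omega|-\epsilon_p^*)^2\,\nu_p^v(d\omega)\le
\Big(\alpha\beta+1-\frac2{\sqrt\beta}\Big)\epsilon_p^{*2}.\label{width}
\end{gather}

The same estimates apply to the full mode amplitude. We have
$M_p(\psi)\ge M_p(v)$, $\|v\|_p^2\le\|\psi\|_p^2\le T/e_p$ and
$\|\dot\psi\|_p^2\le T\alpha E_p$. Hence
$\epsilon_p^*/(2\sqrt\beta)\le\omega_p^\psi\le\sqrt{2\alpha\beta}\,\epsilon_p^*$.

Equation (\ref{chem}) is the two--gas formula, with $g_*$ in the condensate term,
turned into an exact inequality. The factors $\alpha$ and $\beta$ do not depend
on momentum. So (\ref{center}) shows that the line center is of order $|p|$ as
$p\to0$, and (\ref{width}) shows that the width is at most of order $|p|$. This
holds at any coupling and arbitrarily close to the transition, and it covers both
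the collisionless and the hydrodynamic regime. The lower bound is not produced by
a thin tail. By the Paley--Zygmund inequality, a fraction of at least
$1/(4\alpha\beta^2)$ of the weight of $\nu_p^v$ lies at
$|\omega|\ge\epsilon_p^*/(2\sqrt\beta)$.

The bounds close on the Popov formula at low temperature. Fix $g$ and a compact
interval $I$ of positive $\mu$. The identity $\langle F\rangle=0$ reads
\begin{equation}
\mu m=g\big[m^3+m\langle3u^2+v^2\rangle+\langle u|\varphi|^2\rangle\big].
\label{ward}
\end{equation}
With (\ref{gauss}) and (\ref{cond}) it shows that both $n$ and $n_0$ equal
$\mu/g+O(T)$. Therefore $\alpha=gP''[1+O(T)]$. Because $n$ is increasing in $\mu$,
$\int_IP''d\mu\le|I|/g+O(T)$, and so $\int_I(\alpha-1)\,d\mu=O(T)$. The integrand
is nonnegative. Outside a set of $\mu$ of measure $O(\sqrt T)$, the quantities
$\alpha$, $\beta$ and $g_*/g$ are thus $1+O(\sqrt T)$. For these $\mu$ the
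relative error of the Popov formula and the relative width vanish as $T\to0$,
uniformly in $p$.

\section{Excitation spectrum: weak coupling}
\label{weak}

When the thermal cloud holds a finite fraction of the atoms, $\beta$ stays away
from one and a finer argument is needed. We fix $T$ and $\lambda=\mu/g>2n_c$ and
let $g$ be small. No regularity of the pressure in $\mu$ is assumed here.
Constants depend only on $T$, $\lambda$ and the order of the moment considered.

We are going to show that
\begin{equation}
\mu=g(2n-n_0)+O(g^{4/3}),\qquad n_0=\lambda-2n_c+O(g^{1/3}).
\label{twogas}
\end{equation}
The limiting condensate fraction $(\lambda-2n_c)/(\lambda-n_c)$ can then be any
number between 0 and 1. Let $\epsilon_p=\sqrt{e_p(e_p+2gn_0)}$ be the Popov
frequency, and let
\[
D_p=\frac1{\|\psi\|_p^2}\int\Big(\frac{|\omega|}{\epsilon_p}-1\Big)^2
\nu_p^\psi(d\omega)
\]
measure the deviation of the entire spectrum from $\pm\epsilon_p$. We also show
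that the average of $D_p$ over the shell $k\le|p|\le2k$ obeys
\begin{equation}
\overline{D}(k)\le C\Big(\frac{g^{4/3}}{k^2}+\frac{g^{5/3}}{k^3}\Big),
\qquad g^{5/9}\le k\le1 .
\label{popov}
\end{equation}
The right hand side is small for $k\gg g^{5/9}$. This range includes the particle
sector, the crossover $k\sim g^{1/2}$, and the phonons with
$g^{5/9}\ll k\ll g^{1/2}$.

By (\ref{cond}) and (\ref{ward}), $m$ is bounded above and bounded away from
zero. All moments of $\psi_x$ are then bounded by (\ref{gauss}). Put
\[
\kappa=g^{1/3},\qquad\Gamma=(-\Delta+\kappa^2)^{-1},\qquad
n_\kappa=T\Gamma_{xx}=n_c+O(\kappa),
\]
and introduce the Wick polynomials
\[
H_{20}=\varphi^2,\qquad H_{11}=|\varphi|^2-n_\kappa,\qquad
H_{21}=|\varphi|^2\varphi-2n_\kappa\varphi .
\]
We claim that for each of them
\begin{equation}
|\langle H_x\rangle|\le C\kappa,\qquad
\big\langle|(f,H)|^2\big\rangle^{1/2}\le
C\kappa^{-1}\Big(\sum_x|f_x|^2\Big)^{1/2}+C\kappa\sum_x|f_x| .
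\label{wick}
\end{equation}

To prove this we work in the finite box and take the limit at the end. We condition
on a noisy copy of the field, a device used in Ref. \cite{BB}. We then combine
integration by parts with infrared bounds, as in Ref. \cite{BFLLS}. Let
$\eta=\psi+\xi$, where the $\xi_x$ are independent with density proportional to
$e^{-\kappa^2|\xi_x|^2/T}$. Given $\eta$, the field has the weight
$\exp[-(K+\kappa^2\sum_x|\psi_x-\eta_x|^2)/T]$. We denote the corresponding
average by $\langle\cdot\rangle_\eta$.

For small $g$ the Hessian of $K+\kappa^2\sum_x|\psi_x-\eta_x|^2$ is at least
$2(\kappa^2-\mu)\ge\kappa^2$. The Brascamp--Lieb inequality \cite{BL} then bounds
the conditional variance of any observable $A$ by
$T\kappa^{-2}\langle|\nabla A|^2\rangle_\eta$. For $A=(f,H)$ this accounts for the
first term in (\ref{wick}). It remains to show that $\langle H_x\rangle_\eta$ has
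root mean square $O(\kappa)$.

The derivative of $K+\kappa^2\sum_x|\psi_x-\eta_x|^2$ with respect to $\psi^*$ is
$\Gamma^{-1}\varphi+F-\kappa^2(\eta-m)$. For a polynomial $A$ in
$\varphi_x,\varphi_x^*$, integration by parts therefore gives
\begin{equation}
\big\langle\varphi_xA-n_\kappa\,\partial A/\partial\varphi_x^*\big\rangle_\eta
=\zeta_x\langle A\rangle_\eta-\langle A\,(\Gamma F)_x\rangle_\eta,
\qquad\zeta=\kappa^2\Gamma(\eta-m).
\label{ibp}
\end{equation}
The kernel $\Gamma$ is nonnegative, decays exponentially and has row sums
$\kappa^{-2}$. In the limit, $(\Gamma F)_x$ is thus $O(g/\kappa^2)=O(\kappa)$ in
every $L^s$ norm with $s<\infty$. In the same norms $\zeta_x=O(\sqrt\kappa)$.
Indeed, its two parts $\kappa^2\Gamma\varphi$ and $\kappa^2\Gamma\xi$ are
controlled by (\ref{gauss}) and by Gaussianity, and
\[
\int_p\frac{\kappa^4}{e_p(e_p+\kappa^2)^2}=O(\kappa),\qquad
\int_p\frac{\kappa^2}{(e_p+\kappa^2)^2}=O(\kappa).
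\]
We take in turn $A=1,\ \varphi,\ \varphi^*,\ H_{11}$ in (\ref{ibp}). The
conditional means of $\varphi,\ H_{20},\ H_{11},\ H_{21}$ then equal
$\zeta,\ \zeta^2,\ |\zeta|^2,\ |\zeta|^2\zeta$, up to errors $O(\kappa)$ in every
such norm. The last three are $O(\kappa)$, which proves (\ref{wick}).

Next we rearrange (\ref{GP}), without any approximation, as
\begin{equation}
i\dot\varphi=-\Delta\varphi+gn_0(\varphi+\varphi^*)+\delta\,(m+\varphi)+gR ,
\label{rearr}
\end{equation}
where $\delta=g(n_0+2n_\kappa)-\mu$ and $R=m(2H_{11}+H_{20})+H_{21}$. Its average
gives $\delta m=-g\langle R\rangle$, so $\delta=O(g^{4/3})$. The bounds on
$\langle H_{11}\rangle$ and $\langle H_{20}\rangle$ show that $\langle u^2\rangle$
and $\langle v^2\rangle$ both equal $n_\kappa/2+O(\kappa)$. This proves
(\ref{twogas}), and it also gives $a_\perp=O(g^{4/3})$.

From now on in this section $E_p=e_p+2gn_0$. For $p\ne0$ write
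\[
\dot u=e_pv+r_\perp,\qquad\dot v=-E_pu-r_\parallel .
\]
Equations (\ref{sum}) and (\ref{IR}) give
\begin{equation}
\|r_\perp\|_p^2=\tfrac T2(e_p+a_\perp)-Te_p+e_p^2\|v\|_p^2
\le\tfrac T2a_\perp\le Cg^{4/3}.
\label{rperp}
\end{equation}
By (\ref{rearr}), $r_\parallel=\delta u+g\,{\rm Re}R$. In (\ref{wick}) choose for
$f$ the normalized indicator of a cube whose side is a small multiple of $1/k$,
rounded up to an integer. Then $|\hat f|\ge1/2$ on the shell, so the shell average
of $\|R\|_p^2$ is at most $C(\kappa^{-2}+\kappa^2k^{-3})$. Consequently
\begin{equation}
\overline{\|r_\parallel\|_p^2}\le C\big(g^{4/3}+g^{8/3}k^{-3}\big).
\label{rpar}
\end{equation}

The quasiparticle amplitudes $b_\pm=\sqrt{E_p}\,u\pm i\sqrt{e_p}\,v$ satisfy
\[
\dot b_\pm\pm i\epsilon_pb_\pm=\sqrt{E_p}\,r_\perp\mp i\sqrt{e_p}\,r_\parallel .
\]
In the spectral representation the left hand side is
$-i(\omega\mp\epsilon_p)b_\pm$, and
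$\big||\omega|-\epsilon_p\big|\le|\omega\mp\epsilon_p|$. Expressing $u$ and $v$
through $b_\pm$ we obtain
\[
\big\|(|\omega|-\epsilon_p)\psi\big\|_p\le
2\sqrt{E_p/e_p}\;\|r_\perp\|_p+2\|r_\parallel\|_p .
\]
On the shell $a_\perp\le e_p$ for small $g$. Hence
$\|\psi\|_p^2\ge\|v\|_p^2\ge(T/2)^2/\|\dot u\|_p^2\ge T/(4e_p)$, and
\[
D_p\le\frac{32}T\Big(\frac{\|r_\perp\|_p^2}{e_p}
+\frac{\|r_\parallel\|_p^2}{E_p}\Big).
\]
We insert (\ref{rperp}) and (\ref{rpar}), and use $e_p\ge k^2/C$ and
$E_p\ge(g+k^2)/C$. This proves (\ref{popov}).

\section{Excitation spectrum: critical point}
\label{crit}

The bounds (\ref{center}) and (\ref{width}) lose their content when $n_0=0$. The
uncertainty relation remains useful, however, because one part of the field can
serve as a phase reference for another. We work in the symmetric state $h=0$, at
arbitrary $g$ and $T$, and write $G(x)=\langle\psi_0^*\psi_x\rangle$.

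We use three known inequalities for the two--component $|\psi|^4$ ferromagnet
\cite{Ginibre,SimonLieb,BFS}. Let $\Lambda$ be a cube centered at the origin, and
let $G_\Lambda$ be the correlation function with the couplings across its boundary
removed.
\begin{enumerate}
\item[(i)] Ginibre's inequality: $0\le G_\Lambda(0,x)\le G(x)$, and $G_\Lambda$
increases with $\mu$.
\item[(ii)] The Gaussian inequality:
$\langle({\rm Re}\Psi)^4\rangle\le3\langle({\rm Re}\Psi)^2\rangle^2$ for
$\Psi=(f,\psi)$ with $f\ge0$. By phase invariance this means
$\langle|\Psi|^4\rangle\le2\langle|\Psi|^2\rangle^2$.
\item[(iii)] The Simon--Lieb inequality: for $y\notin\Lambda$,
$G(y)\le c_T\sum G_\Lambda(0,x)\,G(y-x')$. The sum runs over the bonds with
$x\in\Lambda$ and $x'\notin\Lambda$, and $c_T$ depends only on $T$.
\end{enumerate}
Let $\mu_c$ be the supremum of those $\mu$ for which
$c_T\sum G_\Lambda(0,x)<1$ for some cube. For $\mu<\mu_c$, iteration of (iii)
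shows that $G$ decays exponentially. For $\mu\ge\mu_c$, continuity in $\mu$ shows
that the sum is at least one for every cube. By (i), it follows that
\begin{equation}
\sum_{|x|_\infty=r}G(x)\ge{\rm const}>0\qquad\mbox{for all }r .
\label{simon}
\end{equation}
Thus $\mu_c$ is the critical point, at which the correlation length becomes
infinite. What follows holds for all $\mu\ge\mu_c$.

For an integer $\ell$ let $\theta_\ell(x)=\prod_i\max(0,1-|x_i|/\ell)$. We define
the coarse grained field and atom number by
\[
\Psi_\ell=(\theta_\ell,\psi),\qquad N_\ell=(\theta_\ell,\rho),\qquad
V_\ell=\langle|\Psi_\ell|^2\rangle .
\]
A single observable $A$ has a spectrum $\nu^A(d\omega)$ and a first absolute
moment
\begin{equation}
M(A)=\int|\omega|\,\nu^A(d\omega)
=\frac1\pi\int_0^\infty\big\langle|A(t)-A(0)|^2\big\rangle\frac{dt}{t^2}.
\label{Mt}
\end{equation}
The second form shows that $\sqrt M$ obeys the triangle inequality. It also shows
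that a Lipschitz map multiplies $\sqrt M$ by at most its Lipschitz constant. For
real observables, (\ref{KMS}) and the argument leading to (\ref{unc}) give
\begin{equation}
T^2\langle\{A,B\}\rangle^2\le M(A)\,M(B).
\label{unc2}
\end{equation}

We define the line width of the order parameter and the conductivity at the scale
$\ell$ by
\begin{equation}
\gamma_\ell=\min_{\omega_0}\frac1{V_\ell}\int|\omega-\omega_0|\,
\nu^{\Psi_\ell}(d\omega),\qquad\sigma_\ell=\frac{M(N_\ell)}{T\ell}.
\end{equation}
To explain the second name, suppose that transport is normal, so that
$\langle[N_\ell(t)-N_\ell(0)]^2\rangle\le C\ell t$ for all $t>0$. We use this
bound in (\ref{Mt}) for $1<t<\ell^5$. For shorter times we use
$\langle\dot N_\ell^2\rangle=O(\ell)$, which follows from (\ref{sum}), and for
longer times $\langle N_\ell^2\rangle=O(\ell^6)$. The result is
$\sigma_\ell=O(\ln\ell)$. A conductivity $\sigma_\ell\sim\ell$, by contrast, is
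that of ballistic transport.

We are going to prove that
\begin{equation}
\gamma_\ell\,\sigma_\ell\ \ge\ \frac{c\,T}{\ell}
\label{main}
\end{equation}
for at least $J/5-O(1)$ of the first $J$ scales $\ell=1,q,q^2,\dots$, as
$J\to\infty$. Here $q=2^{14}$, and $c>0$ is a numerical constant independent of
$g$, $T$ and $\mu$.

Let $\Psi_{\ell,j}$ be the translate of $\Psi_\ell$ by $\ell j$, with
$j\in\mathbb Z^3$. Choose $j$ with $|j|_\infty\ge3$ and put
\[
X=\Psi_\ell/\sqrt{V_\ell},\qquad Y=\Psi_{\ell,j}/\sqrt{V_\ell},\qquad
r^2=|X|^2+|Y|^2,\qquad\vartheta=\langle X^*Y\rangle .
\]
By (i), $\vartheta\ge0$, and we may suppose that $\vartheta>0$. In (\ref{unc2}) we
take for $A$ the sum of the 27 translates of $N_\ell$ by $\ell j'$ with
$|j'|_\infty\le1$. For $B$ we take
\[
B=\frac{{\rm Im}\,X^*Y}{1+\vartheta r^2/8}.
\]

The translates of $\theta_\ell$ form a partition of unity. So the weight defining
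$A$ equals one on the support of $X$ and vanishes on the support of $Y$. Hence
$\{A,X\}=iX$ and $\{A,Y\}=0$, which gives
$\{A,B\}=-{\rm Re}\,X^*Y/(1+\vartheta r^2/8)$. By (ii), $\langle r^4\rangle\le8$.
Since $|X^*Y|\le r^2/2$,
\[
|\langle\{A,B\}\rangle|\ge\vartheta-\frac\vartheta{16}\langle r^4\rangle
\ge\frac\vartheta2 .
\]

As a function of $(X,Y)$, the observable $B$ satisfies
$|\nabla B|\le2r/(1+\vartheta r^2/8)\le\sqrt{8/\vartheta}$. It is also unchanged
when $X(t)$ and $Y(t)$ are both multiplied by $e^{i\omega_0t}$. Equation
(\ref{Mt}) therefore gives $M(B)\le16\gamma_\ell/\vartheta$. The triangle
inequality gives $M(A)\le27^2M(N_\ell)$. Substituting these three estimates in
(\ref{unc2}), we obtain at every scale
\begin{equation}
\gamma_\ell\,M(N_\ell)\ge6^{-6}\,T^2\vartheta_\ell^3,\qquad
\vartheta_\ell=\sup_{|j|_\infty\ge3}
\frac{\langle\Psi_\ell^*\Psi_{\ell,j}\rangle}{V_\ell}.
\label{core}
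\end{equation}

It remains to find scales at which $\vartheta_\ell$ is not small. We count them in
the manner of the regular scales of Ref. \cite{ADC}. Piecewise linear
interpolation gives $\Psi_{q\ell}=\sum_j\theta_q(j)\Psi_{\ell,j}$, where
$\sum_j\theta_q(j)=q^3$ and $\sum_j\theta_q(j)^2\le q^3$. In $V_{q\ell}$ we treat
the 125 relative positions with $|j-j'|_\infty\le2$ separately from the others.
This yields
\begin{equation}
V_{q\ell}\le(125\,q^3+\vartheta_\ell\,q^6)V_\ell,\qquad
V_{q\ell}\le q^6V_\ell ,
\label{growth}
\end{equation}
the second bound being the triangle inequality. If $\vartheta_\ell<q^{-3}$, the
first bound gives $V_{q\ell}\le126\,q^3V_\ell\le q^{7/2}V_\ell$.

On the other hand, (i) and (\ref{simon}) imply $V_\ell\ge{\rm const}\cdot\ell^4$.
Suppose that $J_1$ of the first $J$ scales have $\vartheta_\ell\ge q^{-3}$. Then
\[
6J_1+\tfrac72(J-J_1)\ge4J-O(1),
\]
that is, $J_1\ge J/5-O(1)$. At these scales (\ref{core}) gives (\ref{main}) with
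$c=6^{-6}q^{-9}$. We have made no attempt to optimize the constant. If $V_\ell$ is
bounded above and below by multiples of one power of $\ell$, as static scaling
predicts, then (\ref{growth}) with a large enough $q$ keeps $\vartheta_\ell$ away
from zero. In that case (\ref{main}) holds at all scales, with another constant.

At each of the scales just found, Eq. (\ref{main}) implies that
\begin{equation}
\mbox{either}\quad\gamma_\ell\ge\ell^{-3/2}\qquad\mbox{or}\qquad
\sigma_\ell\ge c\,T\,\ell^{1/2}.
\end{equation}
These are the two powers predicted by dynamic scaling \cite{scaling}. The Popov
formula with $n_0=0$ would give $\gamma_\ell\sim\ell^{-2}$. By (\ref{main}) this
requires $\sigma_\ell\gtrsim\ell$. The Popov formula can therefore hold at the
critical point only if atoms are transported ballistically there, as they are in
the ideal gas.

We can also state the result in terms of the mean frequency of the density,
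$\omega_\ell^N=M(N_\ell)/{\rm Var}\,N_\ell$:
\begin{equation}
\gamma_\ell\,\omega_\ell^N\ge\frac{c\,T^2}{{\rm Var}\,N_\ell}.
\end{equation}
Suppose that $P''(\mu_c)$ is finite, as is expected from the negative specific
heat exponent of this universality class. Then (\ref{chess}) gives
${\rm Var}\,N_\ell\le TP''\ell^3$, so
$\gamma_\ell\,\omega_\ell^N\ge cTg_*\ell^{-3}$. If, in addition,
$\gamma_\ell=\ell^{-z+o(1)}$ and $\omega_\ell^N=\ell^{-z_n+o(1)}$, then
\begin{equation}
z+z_n\le3 .
\end{equation}
The relation $z+z_n=3$ of Refs. \cite{DDP,Krech} is the case of equality.

\section{Conclusions}
\label{concl}

We have bounded the spectra of a classical Bose field in the thermodynamic limit
directly from its Hamiltonian dynamics. In the condensed phase the center and the
width of a line are controlled, at any coupling, by the four quantities $n$,
$n_0$, $\mu$ and $\partial\mu/\partial n$. The center is of order $|p|$ at small
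momenta, and the width is at most of that order. At weak coupling the Popov
spectrum observed in Ref. \cite{BBGR}, and the two--gas limit conjectured there,
hold for this model at every condensate fraction. At the critical point the order
parameter and the density cannot both be slow, and the product of their rates
obeys the dynamic scaling relation as an inequality.

Several questions remain open. Our widths are moments of the spectrum. We obtain
neither the line shape nor the Landau coefficient, and Sections \ref{exact} and
\ref{weak} bound the width only from above. At a finite thermal fraction,
sharpness of the line is shown only on average over shells with $k\gg g^{5/9}$.
At the critical point we do not determine $z$ and $z_n$ separately. Finally,
reflection positivity ties the proofs to the finite difference Laplacian, so a
sharp momentum cut--off would need a different argument.

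\end{document}
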